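\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{rem}[teor]{Remark}
\newtheorem{exem}[teor]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Pres}{Pres}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ht}{\mathcal{H}_{\mathbf{t}}}
\newcommand{\D}{\mathcal{D}(R)}
\newcommand{\RMod}{R\text{-}\mathrm{Mod}}

\title{A direct proof of the Parra--Saor\'in criterion\\ for a heart to be a module category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\bf Parra and Saor\'in characterized, by five conditions on a complex, the progenerators of the Happel--Reiten--Smal\o\ heart of an arbitrary torsion pair of modules. We give a short, self-contained proof of their theorem, which uses neither direct limits nor tilting theory. Its main step is a homotopy argument showing that any compact projective object of the heart, whether or not it is a generator, is represented by a map from a finitely generated module to a finitely generated projective module.}
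\end{abstract}

{\bf Mathematics Subject Classification: 16D90, 16E35, 18E40, 18G80}

\section{Introduction}

The heart of a t-structure, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, is an abelian category inside a triangulated one. Happel, Reiten and Smal\o\ \cite{HRS} showed that torsion pairs are a source of such categories. In particular, each torsion pair $\mathbf{t}=(\T,\F)$ of modules over a ring $R$ has a heart $\Ht$ in the derived category $\D$, and one wants to know when $\Ht$ is again a category of modules.

Hoshino, Kato and Miyachi \cite{HKM} proved that it is so for the pairs defined by suitable two-term complexes of finitely generated projective modules. Colpi, Mantese and Tonolo \cite{CMT} settled the case of faithful pairs, and Mantese and Tonolo \cite{MT} compared the two approaches. The general answer is the main theorem of Parra and Saor\'in \cite[Theorem 3.4]{PS}, on which their study of particular classes of pairs is built (see also \cite{Pa}). Later work treats the pairs with cogenerating torsion class in any abelian category \cite{PS2}, and the finitely presented objects of $\Ht$ when $\F$ is closed under direct limits \cite{PSV}.

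The proof in \cite{PS}, which is the only one we know for arbitrary pairs, has two substantial parts. The first shows that a progenerator is built from finitely generated modules. It rests on the theorem that $\F$ is closed under direct limits when $\Ht$ is AB5, and on the computation of direct limits in $\Ht$ \cite[Theorem 4.8, Proposition 4.2 and Lemma 4.4]{PS1}. The second shows that a complex $G$ with the required properties generates $(R/t(R))[1]$. It assembles an epimorphism from \cite[Lemmas 5.6 and 5.8, Proposition 5.9]{CMT} and a computation of cokernels by the octahedral axiom.

We replace both parts. For the first, we write a compact projective object as a complex $d:C\to P$, with $P$ projective. A single lifting in $\Ht$ gives a map $s:P\to C$ such that $1-sd$ takes values in a finitely generated submodule, and the finiteness statements are read off from this homotopy. For the second, we construct no epimorphism: two exact sequences of $\Ext$ groups show that $\Hom(G,N)=0$ forces $N=0$. Apart from the construction of $\Ht$, the only result quoted in the proof is the Gabriel--Mitchell description of module categories.

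Our results, valid for every ring and every torsion pair, are these:

\begin{enumerate}
\item (Proposition \ref{prop.compact}) A projective object of $\Ht$ is compact exactly when it is isomorphic to a complex $C\to P$, with $C$ finitely generated and $P$ finitely generated projective. The heart is not assumed to be AB5.
\item (Theorem \ref{teor.main}, the criterion of \cite{PS}) Up to quasi-isomorphism, the progenerators of $\Ht$ are the complexes in standard form which satisfy the five conditions listed in Section \ref{sec.main}.
\item (Corollary \ref{cor.several}) The criterion extends to hearts which are module categories over small preadditive categories.
\end{enumerate}

Section \ref{sec.prelim} fixes the notation. The whole proof is in Section \ref{sec.main}, and Section \ref{sec.final} contains two consequences and an example.

\section{Notation and background}\label{sec.prelim}

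Throughout, $R$ is an associative unital ring, modules are left modules and $\mathbf{t}=(\T,\F)$ is a torsion pair in $\RMod$. We write $t(M)$ for the torsion submodule of $M$, and $q_M:M\to\overline{M}:=M/t(M)$ for the projection. The class $\Gen(V)$ consists of the quotients of the modules $V^{(I)}$, and $\Pres(V)$ of the cokernels of the maps $V^{(J)}\to V^{(I)}$. Modules are regarded as complexes in degree $0$, and $\Hom$ is taken in $\D$. Two complexes are called quasi-isomorphic when they are isomorphic in $\D$.

The \emph{heart} $\Ht$ is the full subcategory of $\D$ formed by the complexes $N$ with $H^{-1}(N)\in\F$, $H^0(N)\in\T$ and no other cohomology. By \cite[Section 1.3]{BBD} and \cite[Section I.2]{HRS}, it is abelian, its short exact sequences are given by the triangles with vertices in $\Ht$, and $\Ext^1_{\Ht}(L,N)=\Hom(L,N[1])$. Truncation thus gives, for $N\in\Ht$, a natural exact sequence
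\begin{equation}\label{eq.trunc}
0\to H^{-1}(N)[1]\longrightarrow N\longrightarrow H^0(N)\to 0 .
\end{equation}
Both $\T$ and $\F$ are closed under coproducts, so $\Ht$ has coproducts and they are those of $\D$.

An object $G$ of $\Ht$ is \emph{compact} when $\Hom(G,?)$ preserves the coproducts of $\Ht$, and a \emph{progenerator} is a compact projective generator. The Gabriel--Mitchell theorem says that a cocomplete abelian category is equivalent to the module category of a ring precisely when it has a progenerator \cite[Corollary 3.6.4]{Po}. Since an exact functor is faithful if and only if it kills no nonzero object, a projective object $G$ is a generator if and only if $\Hom(G,N)\neq 0$ for all nonzero $N\in\Ht$.

For a complex $G$ we always put
\[
V=H^0(G),\qquad K=H^{-1}(G).
\]
A \emph{presentation} of $G\in\Ht$ is a triangle
\[
C\stackrel{d}{\longrightarrow}P\longrightarrow G\stackrel{\eta}{\longrightarrow}C[1]
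\]
in which $C$ is a module and $P$ is a projective module. It identifies $G$ with the complex $C\to P$ in degrees $-1,0$, so that $K=\Ker(d)$ and $V=P/d(C)$. \emph{Every epimorphism $P\to V$ with $P$ projective comes from a presentation.} Indeed, it lifts to $G$ because $\Hom(P,G)\cong\Hom(P,V)$, and the cohomology sequence shows that the cocone of the lift has cohomology only in degree $0$.

Following \cite{PS}, a complex is in \emph{standard form} when it has the shape $X\hookrightarrow Q\to P$, in degrees $-2,-1,0$, with $Q$ and $P$ projective. If it lies in $\Ht$, it has a presentation with $C=Q/X$. Conversely, given a presentation of $G$, writing $C$ as a quotient $Q/X$ of a projective module produces a complex in standard form quasi-isomorphic to $G$.

\section{When is a complex a progenerator of the heart?}\label{sec.main}

For a complex $G$ in standard form, with $C=Q/X$, the \emph{standard conditions} of \cite{PS} are:

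\begin{enumerate}
\item $\T=\Pres(V)$, and $\Ext^1_R(V,T)=0$ for all $T\in\T$;
\item $Q$ and $P$ are finitely generated;
\item $K\in\F$, and every homomorphism from $C$ to a module of $\T$ vanishes on $K$;
\item $\Ext^1_R(C,F)=0$ for all $F\in\F$;
\item for some set $I$ and some $h:C^{(I)}\to\overline{R}$, the module $\overline{R}/h(K^{(I)})$ embeds in a module of $\Gen(V)$.
\end{enumerate}

All but the second make sense for any presentation. We deal in turn with projectivity, compactness and generation.

\begin{lemma}\label{lem.projective}
Let $G\in\Ht$ be given with a presentation, and let $M$ be a module. Then:
\begin{enumerate}
\item[(a)] Naturally in $M$, we have $\Hom(G,M)\cong\Hom(V,M)$ and $\Hom(G,M[2])\cong\Ext^1_R(C,M)$, and an exact sequence
\[
\Hom(P,M)\xrightarrow{\ d^*\ }\Hom(C,M)\xrightarrow{\,f\mapsto f[1]\eta\,}\Hom(G,M[1])\to 0 .
\]
\item[(b)] $\Hom(G,M[1])=0$ if, and only if, $\Ext^1_R(V,M)=0$ and every homomorphism $C\to M$ vanishes on $K$.
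\item[(c)] $G$ is projective in $\Ht$ if, and only if, $\Ext^1_R(V,?)$ vanishes on $\T$ and conditions 3 and 4 hold.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply $\Hom(?,M)$ to the presentation and use that $\Hom(P,M[i])=0$ for $i\neq0$. The map $d^*$ is the composition
\[
\Hom(P,M)\longrightarrow\Hom(C/K,M)\hookrightarrow\Hom(C,M),
\]
whose first arrow has cokernel $\Ext^1_R(V,M)$. It is onto exactly when both arrows are, which gives (b). By \eqref{eq.trunc}, $G$ is projective exactly when $\Hom(G,T[1])=0=\Hom(G,F[2])$ for all $T\in\T$ and $F\in\F$. So (c) follows from (a) and (b).
\end{proof}

The next result is the core of the proof.

\begin{prop}\label{prop.compact}
For a projective object $G$ of $\Ht$, the following are equivalent:
\begin{enumerate}
\item $G$ is compact;
\item $G$ has a presentation in which $C$ and $P$ are finitely generated.
\end{enumerate}
\end{prop}

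\begin{proof}
$1)\Longrightarrow 2)$ There are three steps.

\emph{Step 1: For any presentation of $G$, there are a finitely generated submodule $A\subseteq C$ and a homomorphism $s:P\to C$ such that}
\begin{equation}\label{eq.homotopy}
(1-sd)(C)\subseteq A .
\end{equation}
A family $(c_i)_{i\in I}$ of generators of $C$ gives a surjection $\overline{R}^{(I)}\to\overline{C}$. Its kernel is in $\F$, so $\overline{R}^{(I)}[1]\to\overline{C}[1]$ is an epimorphism in $\Ht$. As $G$ is projective and compact, $q_C[1]\eta:G\to\overline{C}[1]$ factors through $\overline{R}^{(J)}[1]\to\overline{C}[1]$ for some finite $J\subseteq I$.

Put $A=\sum_{j\in J}Rc_j$ and let $\pi:C\to M:=C/A$ be the projection. The induced map $\overline{\pi}:\overline{C}\to\overline{M}$ kills the image of $\overline{R}^{(J)}$, whence
\[
q_M[1]\,\pi[1]\,\eta=\overline{\pi}[1]\,q_C[1]\,\eta=0 .
\]
Thus $\pi[1]\eta:G\to M[1]$ factors through $t(M)[1]$. But $\Hom(G,t(M)[1])=\Ext^1_{\Ht}(G,t(M))=0$, so $\pi[1]\eta=0$. By Lemma \ref{lem.projective}(a), $\pi=s'd$ for some $s':P\to M$. Choose $s:P\to C$ with $\pi s=s'$. Then $\pi(1-sd)=0$, which is \eqref{eq.homotopy}.

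\emph{Step 2: $V$ is finitely generated.} Apply Step 1 to a presentation with $P$ free. The submodule $d(A)$ lies in the span of finitely many basis elements, so $P/d(A)$ is a direct sum $\bigoplus_\lambda W_\lambda$ of finitely generated modules. Since $(1-ds)d=d(1-sd)$, the endomorphism $1-ds$ of $P$ maps $d(C)$ into $d(A)$. It therefore induces a map
\[
\sigma:V=P/d(C)\longrightarrow P/d(A),
\]
which is a section of the projection $P/d(A)\to V$ because $ds(P)\subseteq d(C)$. As $V\in\T$, the image of $\sigma$ lies in $\bigoplus_\lambda t(W_\lambda)$. The functor $\Hom(V,?)\cong\Hom(G,?)$ preserves coproducts of modules in $\T$, so this image lies in the sum of finitely many $W_\lambda$. That sum is finitely generated and maps onto $V$.

\emph{Step 3: Conclusion.} By Step 2, $G$ has a presentation with $P$ finitely generated. Step 1, applied to this presentation, gives $C=A+s(P)$. Hence $C$ is finitely generated too.

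$2)\Longrightarrow 1)$ Since $V$, $P$ and $C$ are finitely generated, Lemma \ref{lem.projective}(a) shows that $\Hom(G,?)$ and $\Hom(G,?[1])$ preserve coproducts of modules. Given a family $(N_i)$ in $\Ht$, apply the exact functor $\Hom(G,?)$ to the sequences \eqref{eq.trunc} of the $N_i$ and of $\coprod N_i$. Cohomology commutes with coproducts, so the five lemma shows that $\bigoplus\Hom(G,N_i)\to\Hom(G,\coprod N_i)$ is bijective.
\end{proof}

\begin{lemma}\label{lem.generator}
Let $G$ be a projective object of $\Ht$, given with a presentation. Then $G$ is a generator if, and only if, $\T=\Pres(V)$ and condition 5 holds.
\end{lemma}

\begin{proof}
\emph{`Only if' part.} Each $L\in\Ht$ fits in an exact sequence $0\to N\to G^{(I)}\stackrel{p}{\to}L\to 0$ of $\Ht$. It gives an exact sequence of modules
\[
K^{(I)}\xrightarrow{H^{-1}(p)}H^{-1}(L)\longrightarrow H^0(N)\longrightarrow V^{(I)}\longrightarrow H^0(L)\to 0,
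\]
with $H^0(N)\in\T$. Letting $L$ range over $\T$, we get first that $\T=\Gen(V)$ and then, since $H^0(N)\in\Gen(V)$, that $\T=\Pres(V)$. Now take $L=\overline{R}[1]$. By Lemma \ref{lem.projective}(a), the components of $p$ have the form $h_i[1]\eta$, with $h_i:C\to\overline{R}$. Then $H^{-1}(p)$ is the restriction of $h=(h_i):C^{(I)}\to\overline{R}$, and $\overline{R}/h(K^{(I)})$ embeds in $H^0(N)\in\Gen(V)$.

\emph{`If' part.} Let $N\in\Ht$ satisfy $\Hom(G,N)=0$; we must see that $N=0$. Projectivity and \eqref{eq.trunc} give $\Hom(V,H^0(N))=0$, and so $H^0(N)=0$ because $\T=\Pres(V)$. Thus $N\cong F[1]$ with $F\in\F$. By Lemma \ref{lem.projective}(b), we have $\Ext^1_R(V,F)=0$ and every map $C\to F$ vanishes on $K$. In particular, every map $\overline{R}\to F$ vanishes on $h(K^{(I)})$. Putting $Z=\overline{R}/h(K^{(I)})$, we get
\[
F\cong\Hom(\overline{R},F)\cong\Hom(Z,F).
\]
By hypothesis, $Z$ is a submodule of some $T\in\T$, and there is an exact sequence $0\to T'\to V^{(J)}\to T/Z\to 0$ with $T'\in\T$. Since $\Hom(T,F)=0=\Hom(T',F)$, the long exact sequences of $\Ext$ give injections
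\[
\Hom(Z,F)\hookrightarrow\Ext^1_R(T/Z,F)\hookrightarrow\Ext^1_R(V^{(J)},F)=0 .
\]
Therefore $F=0$.
\end{proof}

The criterion now follows.

\begin{teor}[Parra--Saor\'in]\label{teor.main}
For any ring $R$ and any torsion pair $\mathbf{t}$ in $\RMod$, the progenerators of $\Ht$ are exactly the complexes quasi-isomorphic to a complex in standard form that satisfies the standard conditions 1--5. Hence the existence of such a complex is necessary and sufficient for $\Ht$ to be a module category.
\end{teor}

\begin{proof}
By Proposition \ref{prop.compact}, a progenerator has a presentation with $C$ and $P$ finitely generated. Writing $C=Q/X$ with $Q$ finitely generated projective, we obtain a quasi-isomorphic complex in standard form that satisfies condition 2. Lemmas \ref{lem.projective}(c) and \ref{lem.generator} give the other four conditions.

Conversely, a complex in standard form satisfying 1--5 lies in $\Ht$ by conditions 1 and 3. It is projective by Lemma \ref{lem.projective}(c), compact by Proposition \ref{prop.compact} and a generator by Lemma \ref{lem.generator}. The last statement follows from the Gabriel--Mitchell theorem.
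\end{proof}

\begin{rem}\rm
Lemma \ref{lem.projective}, the implication $2)\Longrightarrow1)$ of Proposition \ref{prop.compact} and the `only if' part of Lemma \ref{lem.generator} are direct computations which essentially appear in \cite[Section 3]{PS}. The two remaining implications are where the proofs differ, and they too have antecedents. Step 1 says that $d$ splits modulo a finitely generated submodule. Breaz and \v{Z}emli\v{c}ka \cite{BZ} use splitting conditions of this kind to decide when $\Coker\Hom(d,?)$ preserves direct unions or coproducts. Step 2 is akin to Trlifaj's theorem that $*$-modules are finitely generated \cite{Tr}, which the homotopy lets us avoid. Testing generation by the vanishing of $\Hom$ is the point of view of \cite{HKM} for two-term complexes of projectives.
\end{rem}

\section{Some consequences and an example}\label{sec.final}

The three properties of a progenerator were handled separately, so the proof gives more than the theorem. The second sentence of assertion 1 below is \cite[Remark 3.6]{PS}.

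\begin{cor}\label{cor.several}
For every torsion pair $\mathbf{t}$ in $\RMod$:
\begin{enumerate}
\item A complex in standard form is a projective generator of $\Ht$ if, and only if, it satisfies conditions 1, 3, 4 and 5. Under condition 2, this is the same as being a progenerator.
\item $\Ht$ is equivalent to the module category of a small preadditive category if, and only if, there is a set of complexes in standard form, each satisfying condition 2, whose coproduct satisfies conditions 1, 3, 4 and 5.
\end{enumerate}
\end{cor}

\begin{proof}
Assertion 1 combines Lemmas \ref{lem.projective}(c) and \ref{lem.generator} with Proposition \ref{prop.compact}. By a theorem of Freyd \cite[Theorem 3.1]{Mi}, the module categories of small preadditive categories are, up to equivalence, the cocomplete abelian categories with a generating set of compact projective objects. A set of objects is a generating set of projectives exactly when its coproduct is a projective generator. So assertion 2 follows from assertion 1 and Proposition \ref{prop.compact}.
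\end{proof}

We also recover quickly the link with TTF triples found in \cite[Theorem 4.1]{PS}. Recall that $t(R)$ is a two-sided ideal, so that $\overline{R}$ is a ring.

\begin{cor}
Suppose that $\T$ is closed under submodules and that $\Ht$ is a module category. Then $\overline{R}$ has an idempotent ideal $\mathbf{r}$, finitely generated on the left, such that the $\overline{R}$-modules in $\T$ are those annihilated by $\mathbf{r}$.
\end{cor}

\begin{proof}
Take a complex satisfying conditions 1--5 and put $\mathbf{r}=h(K^{(I)})$. Then $\overline{R}/\mathbf{r}\in\T$ by condition 5, and $\mathbf{r}$ annihilates every $\overline{R}$-module in $\T$ by condition 3. Hence $\mathbf{r}$ is two-sided, and the $\overline{R}$-modules in $\T$ are the $\overline{R}/\mathbf{r}$-modules. Closure under extensions gives $\overline{R}/\mathbf{r}^2\in\T$, so $\mathbf{r}^2=\mathbf{r}$. Finally, there is an epimorphism $(V/t(R)V)^n\to\overline{R}/\mathbf{r}$ for some $n$, and it splits since both terms are $\overline{R}/\mathbf{r}$-modules. As $V$ is finitely presented over $R$, it follows that $\overline{R}/\mathbf{r}$ is finitely presented over $\overline{R}$. Thus $\mathbf{r}$ is finitely generated.
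\end{proof}

One might hope to deduce Proposition \ref{prop.compact} from the fact that the compact objects of $\D$ are the perfect complexes. The following torsion pair, taken from the proof of \cite[Proposition 5.7]{PS}, shows that this fact does not apply.

\begin{exem}
Let $U$ be an infinite dimensional vector space over a field $k$, let $R=\End_k(U)$ and let $\T$ consist of the direct sums of copies of the simple projective module $U$. Then $U\oplus\overline{R}[1]$ is a progenerator of $\Ht$ which is not compact in $\D$.
\end{exem}

\begin{proof}
Here $t(R)$ is the ideal of endomorphisms of finite rank. The complex $t(R)\hookrightarrow R\stackrel{0}{\to}U$ has $V=U$ and $K=C=\overline{R}$. Conditions 1 and 2 are clear, and 5 holds with $h$ the identity. Condition 3 holds because $t(R)$ annihilates $\overline{R}$ but no nonzero element of $U$. Condition 4 holds because $\Ext^1_R(\overline{R},F)$ is a quotient of $\Hom(t(R),F)=0$, for $F\in\F$.

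On the other hand, finitely many maps of finite rank have a nonzero common kernel, so $t(R)$ is not finitely generated on the left. The direct summand $\overline{R}[1]$ is then not perfect.
\end{proof}

\end{document}
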